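\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TP}{\mathbf{TP}^{n}}
\newcommand{\Om}{\Omega^{1}_{\mathbf{P}^{n}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}[1]{{}^{t}#1}

\title{Elementary proofs of the Torelli type theorems for logarithmic bundles of hypersurface arrangements in the projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

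\begin{abstract}
Let $\cD$ consist of $\ell$ smooth hypersurfaces of degree $d$ in $\PP^n$ which cross normally. Angelini proved that, if $\ell\geq\binom{n+d}{d}+3$ and two explicit generality conditions hold, then the members of $\cD$ are the unstable smooth hypersurfaces of degree $d$ of $\Om(\log\cD)$. She also proved that the logarithmic bundle of a pair of quadrics determines, and is determined by, their common tangent hyperplanes. We give short self-contained proofs of both theorems. For the first one we differentiate the linear relations among the equations of $\cD$. No resolution is needed, and the case of hyperplanes, on which the earlier proofs rest, is obtained at the same time. For the second one we write the dual of the logarithmic bundle as the kernel of a map defined by the dual pencil.
\end{abstract}

\section{Introduction}

Let $\cD=\{D_1,\ldots,D_\ell\}$ be a family of smooth hypersurfaces with normal crossings in the complex projective space $\PP^n$, $n\geq 2$. The $1$-forms with logarithmic poles along $\cD$, in the sense of Deligne \cite{De}, form a vector bundle of rank $n$. The \emph{Torelli problem} asks for the fibres of the correspondence
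\begin{equation}\label{eq:torelli}
\cD\longmapsto\Om(\log\cD).
\end{equation}

For hyperplanes, Dolgachev and Kapranov showed in 1993 that the bundle determines $\cD$ when $\ell\geq 2n+3$, provided that the hyperplanes do not osculate a rational normal curve, \cite{DK}. In 2000 Vall\`es lowered the bound to $n+3$ by means of \emph{unstable hyperplanes} and successive reductions of Steiner bundles, \cite{V}; see also \cite{AO}. Later Faenzi, Matei and Vall\`es treated arbitrary hyperplane arrangements, using derived direct images and the Kronecker--Weierstrass normal form, \cite{FMV}. Lazarsfeld and Sheridan studied Torelli statements for Steiner bundles through Koszul cohomology, \cite{LS}.

Higher degrees are the subject of Angelini's thesis \cite{An}, whose two main theorems also appear in \cite{A1}. The first one (\cite[Theorem 6.4]{An}, and Theorem 5.4 for conics) recovers \emph{many} hypersurfaces of the same degree as the \emph{unstable hypersurfaces} of the bundle. Its proof passes to a hyperplane arrangement by the Veronese map and compares the two logarithmic bundles through an exact sequence of Dolgachev \cite{Do}. It then extends a section by a vanishing deduced from the Steiner resolution, and concludes with the theorem of Vall\`es. The generalizations in \cite{BHM} and \cite{A2} take the same route. The second one (\cite[Theorem 7.8]{An}, and Theorem 5.18 for conics) describes the fibres of (\ref{eq:torelli}) for \emph{pairs of quadrics}. It is proved by solving, entry by entry, the equations for an isomorphism between two resolutions.

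In this paper we prove both theorems directly. Section 2 fixes the notation. In section 3 we deal with many hypersurfaces (theorem \ref{T:many}). An unstable hypersurface outside $\cD$ attaches a complex number to each component, and these numbers turn out to be the parameters of the components on a rational normal curve. None of the tools listed above is used, and the argument covers hyperplanes too. In section 4 we deal with quadrics (theorem \ref{T:pair}). There the system of equations is replaced by a description of the bundle in which only the pencil of the dual quadrics appears. The steps that we keep from \cite{An} are marked as such and proved again. The line-conic arrangements of \cite[chapter 8]{An} are not considered here.

\section{Preliminaries}

We denote by $S_d$ the space of forms of degree $d$ in $x_0,\ldots,x_n$. By an \emph{arrangement} we always mean a finite set of distinct smooth hypersurfaces of $\PP^n$ with normal crossings. An \emph{irreducible hypersurface of degree $d$} is the zero locus of an irreducible element of $S_d$.

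If an arrangement $\cD$ is given by $z_1\cdots z_k=0$ in local coordinates, then $\dd\log z_1,\ldots,\dd\log z_k,\dd z_{k+1},\ldots,\dd z_n$ is a local frame of $\Om(\log\cD)$. So the dual bundle
$$E_{\cD}=\Om(\log\cD)^{\vee}$$
is the subsheaf of $\TP$ made of the vector fields tangent to every component. It agrees with $\TP$ away from the components.

\begin{definition}[Vall\`es \cite{V}, Angelini \cite{An}]
A hypersurface $D\subset\PP^n$ is \emph{unstable} for $\Om(\log\cD)$ when $E_{\cD}|_D$ has a non-zero global section.
\end{definition}

\begin{remark}\label{r:components}
As observed in \cite{V} and \cite{An}, each $D_i\in\cD$ is unstable. Indeed, the residue along $D_i$ is a surjection $\Om(\log\cD)|_{D_i}\to\cO_{D_i}$, hence a non-zero section of $E_{\cD}|_{D_i}$.
\end{remark}

\begin{remark}\label{r:sections}
Let $D=\{g=0\}$ be an irreducible hypersurface of degree $d$. Since line bundles on $\PP^n$ have no $H^1$, every section of $\cO_D(k)$ is the restriction of a form of degree $k$. In particular, regular functions on $D$ are constant. A section of a vector bundle on $D$ which vanishes on a non-empty open subset is zero, and an element of $S_d$ which vanishes on such a subset belongs to $\CC g$.
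\end{remark}

\section{Many hypersurfaces of the same degree}

Let $\cD=\{D_1,\ldots,D_\ell\}$ be an arrangement with $D_i=\{f_i=0\}$ and $f_i\in S_d$, where $d\geq 1$. We put $N=\dim S_d=\binom{n+d}{d}$.

\begin{remark}\label{r:dictionary}
The hypotheses of \cite{An} concern the hyperplanes $H_i\subset\PP^{N-1}$ which cut the $D_i$ on the Veronese variety. As a point of the dual space $\PP(S_d)$, the hyperplane $H_i$ is just $[f_i]$. For $\ell\geq N$, the $H_i$ have normal crossings exactly when any $N$ of the $f_i$ are a basis of $S_d$.

A rational normal curve in $\PP(S_d)$ is the closure of the image of a map $c\mapsto[\sum p_i(c)e_i]$, where the $e_i$ are a basis of $S_d$ and the $p_i$ are a basis of the polynomials of degree at most $N-1$. Its points are the osculating hyperplanes of a rational normal curve of $\PP^{N-1}$. Indeed, in suitable coordinates they are the hyperplanes $\sum_{k=0}^{N-1}c^ky_k=0$, and on the curve $y_k=\binom{N-1}{k}(-u)^{N-1-k}$ this equation becomes $(c-u)^{N-1}=0$.
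\end{remark}

The logarithmic bundle enters the proof only through the next lemma.

\begin{lemma}\label{L:constants}
Let $D=\{g=0\}$ be an irreducible hypersurface of degree $d$ which is unstable for $\Om(\log\cD)$ and does not belong to $\cD$. Then there are $c_1,\ldots,c_\ell\in\CC$ with these properties:
\begin{itemize}
\item[$a)$] if $\sum a_if_i=0$ with $a_i\in\CC$, then $\sum a_ic_if_i\in\CC g$;
\item[$b)$] if $\{f_i\}_{i\in I}$ is a basis of $S_d$, then the $c_i$ with $i\in I$ are not all equal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s$ be a non-zero section of $E_{\cD}|_D$. The form $\dd\log(f_i/f_1)$ is a global section of $\Om(\log\cD)$, so
$$c_i=\langle s,\dd\log(f_i/f_1)\rangle$$
is a regular function on $D$, that is, a constant. Note that $c_1=0$. On the non-empty open subset $U=D\setminus\bigcup D_i$ of $D$ we can regard $s$ as a section of $\TP|_U$, and for all $i,k$ we have
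\begin{equation}\label{eq:eigen}
\langle s,\dd(f_i/f_k)\rangle=(c_i-c_k)\,f_i/f_k .
\end{equation}

Suppose that $\sum a_if_i=0$. We take $k=1$ in (\ref{eq:eigen}), multiply by $a_i$ and sum over $i$. The left side gives zero, so $\sum a_ic_if_i$ vanishes on $U$. This proves $a)$.

Now suppose that $\{f_i\}_{i\in I}$ is a basis on which the $c_i$ are all equal, and fix $k\in I$. By (\ref{eq:eigen}) and linearity, $\langle s,\dd(h/f_k)\rangle=0$ on $U$ for every $h\in S_d$. Given $p\in U$, choose coordinates with $p=[1,0,\ldots,0]$. The functions $x_0^{d-1}x_j/f_k$, $1\leq j\leq n$, are local coordinates of $\PP^n$ at $p$, and $s(p)$ annihilates their differentials. Hence $s$ vanishes on $U$, and so $s=0$. This contradiction proves $b)$.
\end{proof}

\begin{theorem}[Angelini \cite{An}; Vall\`es \cite{V} for $d=1$]\label{T:many}
With the above notation, suppose that:
\begin{itemize}
\item[$1)$] $\ell\geq N+3$;
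\item[$2)$] the hyperplanes $H_1,\ldots,H_\ell$ have normal crossings;
\item[$3)$] no rational normal curve of $\PP^{N-1}$ is osculated by all the $H_i$.
\end{itemize}
Then an irreducible hypersurface of degree $d$, smooth or not, is unstable for $\Om(\log\cD)$ if and only if it belongs to $\cD$.
\end{theorem}

\begin{proof}
One inclusion is remark \ref{r:components}. For the other one, suppose that $D=\{g=0\}$ is irreducible of degree $d$, unstable and not in $\cD$. Let $c_1,\ldots,c_\ell$ be given by lemma \ref{L:constants}.

Take any set $I$ of $N$ indices and any index $j\notin I$. By $2)$ we can write
$$g=\sum_{i\in I}g_if_i,\qquad f_j=\sum_{i\in I}a_{ij}f_i ,$$
and no $a_{ij}$ is zero, since otherwise $N$ of the forms would be dependent. Property $a)$, applied to the second relation, gives $t_j\in\CC$ such that $\sum_{i\in I}a_{ij}c_if_i-c_jf_j=t_jg$. In the basis $\{f_i\}_{i\in I}$ this reads
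\begin{equation}\label{eq:key}
a_{ij}\,(c_i-c_j)=t_j\,g_i\qquad(i\in I,\ j\notin I).
\end{equation}
Property $b)$ shows that $t_j\neq0$.

We claim that $c_1,\ldots,c_\ell$ are distinct. Suppose that $c_i=c_j$ with $i\neq j$, and let $k$ be any third index. By $1)$ we can choose $I$ containing $i$ but neither $j$ nor $k$. Then (\ref{eq:key}) for the pair $(i,j)$ gives $g_i=0$, and so (\ref{eq:key}) for the pair $(i,k)$ gives $c_k=c_i$. Thus all the constants coincide, against $b)$.

Now fix $I=\{1,\ldots,N\}$. By the claim and (\ref{eq:key}), no $g_i$ is zero. Put
$$\gamma(c)=\sum_{i\in I}g_i\Bigl(\prod_{k\in I\setminus\{i\}}(c_k-c)\Bigr)f_i .$$
The coefficients of the $f_i$ are non-zero multiples of the Lagrange polynomials with nodes $c_1,\ldots,c_N$, so $\gamma$ parametrizes a rational normal curve of $\PP(S_d)$. For $i\in I$ we have $[\gamma(c_i)]=[f_i]$. For $j\notin I$, equation (\ref{eq:key}) gives
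$$[\gamma(c_j)]=\Bigl[\sum_{i\in I}\frac{g_i}{c_i-c_j}\,f_i\Bigr]=\Bigl[\frac{1}{t_j}\sum_{i\in I}a_{ij}f_i\Bigr]=[f_j].$$
So the curve contains $[f_1],\ldots,[f_\ell]$. By remark \ref{r:dictionary} this contradicts $3)$.
\end{proof}

\begin{corollary}
An arrangement $\cD$ as in theorem \ref{T:many} is the only arrangement of hypersurfaces of degree $d$ whose logarithmic bundle is isomorphic to $\Om(\log\cD)$. In particular (\ref{eq:torelli}) is generically injective for $\ell\geq N+3$.
\end{corollary}

\begin{proof}
If $\cD'$ has the same bundle, then $\cD'\subset\cD$ by remark \ref{r:components} and theorem \ref{T:many}. The first Chern class $\ell d-n-1$ fixes the number of components, so $\cD'=\cD$. General forms $f_1,\ldots,f_\ell$ define an arrangement by Bertini's theorem, and they satisfy $2)$. They also satisfy $3)$, because $N+2$ points in general position in $\PP(S_d)$ lie on only one rational normal curve, \cite[Theorem 1.18]{H}.
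\end{proof}

\begin{remark}
The proofs of lemma \ref{L:constants} and theorem \ref{T:many} still work if $\cD$ has further components of degrees different from $d$: it is enough to remove these from $U$ as well. Applying this to each degree in turn, we obtain the multi-degree theorem \cite[Theorem 4.2]{A2}.
\end{remark}

\begin{remark}
The relations $\sum a_if_i\,\dd\log(f_i/f_1)=0$ behind property $a)$ are those of the \emph{fundamental tensor} of \cite{DK}. Here we only need that they hold, and not that they give a presentation of a bundle. Equation (\ref{eq:key}) takes the place of the two-row matrix of linear forms which is put in normal form in \cite{FMV}. The parametrization $\gamma$ is the classical one of a rational normal curve through the coordinate points, \cite[Lecture 1]{H}.
\end{remark}

\section{Arrangements of quadrics}

Let $x$ be the column vector of the coordinates. For an invertible symmetric matrix $A$ of order $n+1$ we put $q_A=\tr{x}Ax$ and $Q_A=\{q_A=0\}$. The tangent hyperplanes of $Q_A$ form the dual quadric $Q_A^{\vee}$, whose matrix is $A^{-1}$.

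\subsection{One quadric}

The Euler sequence and its dual give
$$\TP=\cO(1)^{n+1}/\cO\cdot x,\qquad \Om(2)=\{\xi\in\cO(1)^{n+1}\mid \tr{x}\,\xi=0\}.$$
So every square matrix $M$ of order $n+1$ defines a morphism
$$\varphi_M:\Om(2)\longrightarrow\TP,\qquad \xi\longmapsto M\xi \bmod x,$$
which depends linearly on $M$. By \cite[Theorem 7.1]{An}, all smooth quadrics have the same logarithmic bundle. We prove this in a form which keeps track of the inclusion in $\TP$, since that is where the dual quadric appears.

\begin{proposition}\label{P:one}
The morphism $\varphi_{A^{-1}}$ is an isomorphism of $\Om(2)$ onto the subsheaf $E_{\{Q_A\}}$ of $\TP$. In particular $\Om(\log Q_A)\cong\TP(-2)$.
\end{proposition}

\begin{proof}
The vector field represented by a local section $\theta$ of $\cO(1)^{n+1}$ is tangent to $Q_A$ exactly when $\tr{x}A\theta=uq_A$ for some regular function $u$. This equation can be written $\tr{x}A(\theta-ux)=0$, and it determines $u$. So the fields tangent to $Q_A$ are those having a representative $\theta$ with $\tr{x}A\theta=0$, and such a representative is unique. It remains to put $\xi=A\theta$.
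\end{proof}

\subsection{Pairs of quadrics}

Let $\cD=\{Q_A,Q_B\}$ be an arrangement. We call \emph{vertices} of $\cD$ the points of $\PP^n$ given by the eigenvectors of $B^{-1}A$. The \emph{dual pencil} of $\cD$ is the two-dimensional space of matrices
$$L_{\cD}=\CC A^{-1}+\CC B^{-1}.$$
As in \cite[Theorem 7.3 and Proposition 7.7]{An}, we begin with the classical simultaneous diagonalization, and with the fact that the bundle determines the vertices.

\begin{lemma}\label{L:diagonal}
The pair $\cD$ has $n+1$ vertices, and they span $\PP^n$. If they are taken as coordinate points, then $A=\mathrm{diag}(a_0,\ldots,a_n)$ and $B=\mathrm{diag}(b_0,\ldots,b_n)$, with distinct ratios $a_i/b_i$.
\end{lemma}

\begin{proof}
Let $Av=\lambda Bv$ with $v\neq0$. If $q_B(v)=0$, the two quadrics pass through $[v]$ with the same tangent hyperplane, which normal crossings forbid. So $q_B(v)\neq0$ for every eigenvector $v$. A quadratic form has a non-trivial zero on any two-dimensional subspace, hence the eigenspaces of $B^{-1}A$ have dimension one. There is no Jordan block of size greater than one, because $B^{-1}Aw=\lambda w+v$ would give $q_B(v)=\tr{v}(A-\lambda B)w=0$. Thus $B^{-1}A$ has $n+1$ distinct eigenvalues. Finally, eigenvectors $v,w$ with eigenvalues $\lambda\neq\mu$ satisfy $\tr{v}Aw=\lambda\,\tr{v}Bw=\mu\,\tr{v}Bw$, so $\tr{v}Aw=\tr{v}Bw=0$.
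\end{proof}

\begin{lemma}\label{L:zeros}
The space $H^0(\PP^n,\Om(\log\cD))$ is spanned by $\omega=\dd\log(q_A/q_B)$, and the zeros of this section are the vertices of $\cD$.
\end{lemma}

\begin{proof}
A global section has constant residue along $Q_B$. After subtracting a multiple of $\omega$ it becomes a section of $\Om(\log Q_A)\cong\TP(-2)$, hence zero by the Euler sequence.

The section $\omega$ has no zeros on the quadrics, where its residues are $\pm1$, and no vertex lies on them. At any other point $[x]$ it vanishes if and only if $Ax/q_A(x)=Bx/q_B(x)$. This equation makes $x$ an eigenvector of $B^{-1}A$. Conversely, $Ax=\lambda Bx$ gives $q_A(x)=\lambda q_B(x)$, and then the equation holds.
\end{proof}

\begin{theorem}[Angelini \cite{An}]\label{T:pair}
Let $\cD=\{Q_A,Q_B\}$ and $\cD'=\{Q_{A'},Q_{B'}\}$ be arrangements in $\PP^n$, $n\geq2$. These conditions are equivalent:
\begin{itemize}
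\item[$1)$] $\Om(\log\cD)\cong\Om(\log\cD')$;
\item[$2)$] $L_{\cD}=L_{\cD'}$;
\item[$3)$] the two pairs have the same common tangent hyperplanes, that is, $Q_A^{\vee}\cap Q_B^{\vee}=Q_{A'}^{\vee}\cap Q_{B'}^{\vee}$.
\end{itemize}
\end{theorem}

\begin{proof}
We use coordinates in which $A$ and $B$ are as in lemma \ref{L:diagonal}.

\smallskip
$2)\Leftrightarrow3)$. The vectors $A^{-1}y$ and $B^{-1}y$ are proportional only when $[y]$ is a coordinate point, and these points are not on the dual quadrics. So $Z=Q_A^{\vee}\cap Q_B^{\vee}$ is a transversal complete intersection, and its homogeneous ideal is generated by the two equations. Therefore $Z$ is the base locus of $L_{\cD}$, and $L_{\cD}$ is the space of all quadratic forms vanishing on $Z$. The same holds for $\cD'$.

\smallskip
$2)\Rightarrow1)$. Inside $\TP$ we have $E_{\cD}=E_{\{Q_A\}}\cap E_{\{Q_B\}}$. By proposition \ref{P:one}, the map $(\xi,\eta)\mapsto\varphi_{A^{-1}}(\xi)$ then gives an isomorphism
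\begin{equation}\label{eq:pairs}
\{(\xi,\eta)\in\Om(2)^{2}\mid\varphi_{A^{-1}}(\xi)+\varphi_{B^{-1}}(\eta)=0\}\ \cong\ E_{\cD}.
\end{equation}
Since $A^{-1},B^{-1}$ is a basis of $L_{\cD}$, the left side is the kernel of
$$L_{\cD}\otimes\Om(2)\longrightarrow\TP,\qquad M\otimes\xi\longmapsto\varphi_M(\xi).$$
This morphism depends only on $L_{\cD}$.

\smallskip
$1)\Rightarrow2)$. By lemma \ref{L:zeros} the two pairs have the same vertices, so $A'$ and $B'$ are diagonal too. Let $G$ be either of them. It is enough to show that $G^{-1}\in L_{\cD}$, and we may suppose that $Q_G\notin\cD$.

By remark \ref{r:components} and $1)$, the bundle $E_{\cD}|_{Q_G}$ has a non-zero section $s$. Through (\ref{eq:pairs}) it gives two sections $\xi,\eta$ of $\cO_{Q_G}(1)^{n+1}$ such that
$$\tr{x}\,\xi=\tr{x}\,\eta=0,\qquad A^{-1}\xi+B^{-1}\eta=cx\qquad\text{on }Q_G,$$
where $c$ is a regular function on $Q_G$, hence a constant. Moreover $\xi\neq0$, because $s=\varphi_{A^{-1}}(\xi)$ away from $Q_A\cup Q_B$.

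By remark \ref{r:sections} we can write $\xi=Xx$ and $\eta=Yx$ with constant matrices $X,Y$. The quadratic forms $\tr{x}Xx$ and $\tr{x}Yx$ vanish on $Q_G$, so
$$X=\alpha G+K,\qquad Y=\beta G+K'$$
with $\alpha,\beta\in\CC$ and $K,K'$ skew-symmetric. As $Q_G$ lies in no hyperplane, we also have $A^{-1}X+B^{-1}Y=c\,\mathrm{Id}$. For $i\neq j$, the entries $(i,j)$ and $(j,i)$ of this identity give
$$\frac{K_{ij}}{a_i}+\frac{K'_{ij}}{b_i}=0,\qquad\frac{K_{ij}}{a_j}+\frac{K'_{ij}}{b_j}=0 .$$
Since $a_i/b_i\neq a_j/b_j$, it follows that $K=K'=0$. Thus $\alpha\neq0$ and
$$\alpha A^{-1}+\beta B^{-1}=c\,G^{-1}.$$
The left side is non-zero, because $A^{-1}$ and $B^{-1}$ are independent. So $c\neq0$ and $G^{-1}\in L_{\cD}$.
\end{proof}

\begin{remark}
For $n=2$ the set $Z$ consists of four distinct points of the dual plane. Condition $3)$ then says that the two pairs of conics share their four common tangent lines, which is the statement of \cite[Theorem 5.18]{An}.
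\end{remark}

\end{document}
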